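# Operator scaling without complete positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial time algorithm that decides whether a *positive* linear operator on $n\times n$ matrices is rank-decreasing, and finds a subspace that it shrinks as much as possible. For *completely* positive operators this is the non-commutative rank problem, which Garg, Gurvits, Oliveira and Wigderson placed in $\mathcal P$. They asked whether complete positivity can be dropped.

We also prove the optimal form of the capacity bound that they asked for: a positive operator with Gaussian integer entries has capacity either $0$ or at least $1$. Finally, we show that the $n$-th root of capacity is Hölder continuous with the optimal exponent $1/n$, and that capacity can be approximated to relative error $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$.

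## 1 Introduction

A linear operator $T:M_n(\mathbb C)\to M_n(\mathbb C)$ is *positive* if it maps positive semidefinite matrices to positive semidefinite matrices. It is specified by its $n^4$ entries $T(E_{cd})_{ab}$, and we call it *integral* if they lie in $\mathbb Z[\mathrm i]$. Rational inputs reduce to integral ones by clearing denominators.

For a subspace $U\subseteq\mathbb C^n$ with orthogonal projection $P_U$, let $T(U)$ be the image of the matrix $T(P_U)$. The quantity we wish to compute is the *deficiency*
$$\delta(T)=\max_U\,\big(\dim U-\dim T(U)\big).$$
It is positive exactly when $T$ is *rank-decreasing*, that is, when $\operatorname{rank}T(X)<\operatorname{rank}X$ for some $X\succeq0$.

The operator is *completely positive* if $T(X)=\sum_iA_iXA_i^\dagger$ for some matrices $A_i$, its Kraus operators. In that case $n-\delta(T)$ is the rank of the symbolic matrix $\sum_ix_iA_i$ over the free skew field [FR04]. The main theorem of Garg, Gurvits, Oliveira and Wigderson [GGOW, Theorem 1.1] thus says that one can test $\delta(T)=0$ in polynomial time when $T$ is completely positive. In their Section 6 they ask for the same result for all positive operators. Our main result answers this question.

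**Theorem 1.1.** *There is a deterministic algorithm which, given an integral positive operator $T$ on $M_n(\mathbb C)$ with $b$-bit entries, computes in time $\operatorname{poly}(n,b)$ the number $\delta(T)$ and a basis of a subspace $U$ with $\dim U-\dim T(U)=\delta(T)$.*

Positivity is a promise, which the algorithm does not verify.

### 1.1 Symbolic Matrices and Biquadratic Forms

The completely positive case is now well understood. Ivanyos, Qiao and Subrahmanyam [IQS18] compute non-commutative rank and a shrunk subspace over any field. Other algorithms are due to Hamada and Hirai [HH21] and to Franks, Soma and Goemans [FSG23]. Recently Chatterjee, Ghosh, Gurjar, Raj and Thierauf [CGGRT26] put non-commutative rank in NC.

These works all use the matrices $A_i$, either in the algorithm or in its analysis. Theorem 1.1 does not improve their complexity bounds. It applies to operators for which there are no such matrices.

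**Example 1.2.** For $n\ge2$, the positive operator $T(X)=\operatorname{tr}(X)I-X$ maps each line $\mathbb Cx$ to $x^\perp$. No completely positive operator acts on subspaces in this way. Its Kraus operators would satisfy $x^\dagger A_ix=0$ for all $x$, and so would vanish.

Over the reals, the distinction is the one between sums of squares and non-negative polynomials. A symbolic matrix gives the biquadratic form $\sum_i(y^TA_ix)^2$, and Choi [Cho75] found non-negative biquadratic forms that are not sums of squares.

**Corollary 1.3.** *Given a non-negative biquadratic form $F(x,y)$ on $\mathbb R^n\times\mathbb R^n$ with rational coefficients, one can find in polynomial time subspaces $U,W$ maximizing $\dim U+\dim W$ subject to $F$ vanishing on $U\times W$.*

### 1.2 Capacity and Gurvits' Algorithm

Gurvits [Gur04] defined the *capacity* of a positive operator as
$$\operatorname{cap}(T)=\inf_{X\succ0}f_T(X),\qquad f_T(X)=\frac{\det T(X)}{\det X}.$$
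He proved that it vanishes exactly when $T$ is rank-decreasing, and he introduced an iteration that decreases $f_T$, called Algorithm G in [GGOW]. To bound the number of iterations one needs a lower bound on nonzero capacities.

For operators with integer Kraus operators, [GGOW, Theorem 2.18] gives the bound $n^{-2n}$, and Mai and Speicher [MS24] improved it to $1$. Both proofs substitute matrices or operators for the variables of $\sum_ix_iA_i$. We obtain the bound $1$ with no assumption on Kraus operators.

**Theorem 1.4.** *Every integral positive operator that is not rank-decreasing has $\operatorname{cap}(T)\ge1$.*

The identity operator shows that this is optimal for every $n$.

The proof of Theorem 1.1 is elementary. We run Algorithm G on a perturbation of $T$ and apply lattice basis reduction to the two Hermitian forms it produces. In the reduced bases, an optimal subspace is spanned by basis vectors, and bipartite matching finds it.

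For Theorem 1.4, we show that a positive operator of nonzero capacity, viewed as a tensor of order four, lies outside the null cone of $SL_n^4$. We then evaluate invariants on it, as Bürgisser, Garg, Oliveira, Walter and Wigderson [BGOWW18] do for tensors. To avoid losing a factor that depends on $n$, we use an asymptotic estimate for the covolumes of Specht lattices. That estimate, and the idea of using it to remove such losses, are due to Chen and Yuan [CY26], in their proof of Bost's conjecture.

### 1.3 Continuity and Computation of Capacity

Write $|T|$ for the maximum of $|w^\dagger T(uu^\dagger)w|$ over unit vectors $u,w$.

**Theorem 1.5.**

*(a) If $T,T'$ are positive and $|T|,|T'|\le K$, then*
$$\big|\operatorname{cap}(T)^{1/n}-\operatorname{cap}(T')^{1/n}\big|\le2nK\,\big(|T-T'|/K\big)^{1/n}.$$

*(b) The capacity of an integral positive operator with $b$-bit entries can be approximated within a factor $1+\epsilon$ in deterministic time $\operatorname{poly}(n,b,\log(1/\epsilon))$.*

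The exponent in (a) is optimal, since $X\mapsto\operatorname{diag}(\eta X_{11},X_{22},\dots,X_{nn})$ has capacity $\eta$. For completely positive operators, [GGOW, Theorem 4.5] gives a logarithmic modulus of continuity, and [BGT25] proves local Hölder regularity. Part (b) for such operators is due to Allen-Zhu, Garg, Li, Oliveira and Wigderson [AGLOW18], whose Newton method we use.

### 1.4 Organization

Section 2 describes and analyzes the algorithm. Section 3 proves the optimal lower bound on capacity, and Section 4 proves Theorem 1.5. Section 5 lists open problems.

## 2 Positive Operators and Analysis of the Algorithm

We first collect basic properties of capacity. We then show how to turn an approximate minimizer of $f_T$ into an exact subspace, and finally how to find such a minimizer.

### 2.1 Positive Operators and Capacity

For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. A positive operator satisfies $T(Z^\dagger)=T(Z)^\dagger$. Its dual, defined by $\operatorname{tr}(T^*(Y)X)=\operatorname{tr}(YT(X))$, is positive too. For invertible $B,C$, the *scaling* $T_{B,C}(Z)=B\,T(CZC^\dagger)B^\dagger$ is positive, and a change of variables gives
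$$\operatorname{cap}(T_{B,C})=|\det B\det C|^2\operatorname{cap}(T).\tag{1}$$

If $X\succeq0$ has image $U$, then $X$ lies between two positive multiples of $P_U$. Hence
$$\operatorname{Im}T(X)=T(U).\tag{2}$$

For $\eta>0$ define the perturbation
$$T_\eta(X)=T(X)+\eta\operatorname{tr}(X)I.$$
When $T$ is integral, let $M\ge1$ be an integer bounding the absolute values of its entries, and put $K=Mn^2$. Then $|T|=|T^*|\le K$. So for $X\succeq0$ and $\eta\le1$,
$$\eta\operatorname{tr}(X)I\preceq T_\eta(X)\preceq2K\operatorname{tr}(X)I,\tag{3}$$
and the same holds for $T_\eta^*$.

A large deficiency forces $T_\eta$ to have small capacity.

**Lemma 2.1.** *For integral positive $T$ and $0<\eta\le1$, we have $\operatorname{cap}(T_\eta)\le(3Kn)^n\eta^{\delta(T)}$.*

*Proof.* Let $U$ attain $\delta=\delta(T)$, and put $r=\dim U$ and $V=T(U)$. The matrix $X=P_U+\eta P_{U^\perp}$ has determinant $\eta^{n-r}$, and $T_\eta(X)\preceq KnP_V+2Kn\eta I$. Since $\dim V=r-\delta$, we get $\det T_\eta(X)\le(3Kn)^n\eta^{n-r+\delta}$. ∎

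The next lemma is a variant of [GGOW, Lemma 3.4], which builds on [LSW00].

**Lemma 2.2.** *Let $S$ be positive with $S(I)\preceq I$, and let $0\le m\le1$. If $\operatorname{tr}S(P)\ge\operatorname{rank}P-m$ for every orthogonal projection $P$, then $\operatorname{cap}(S)\ge(1-m)^n$.*

*Proof.* Let $X=\sum_jx_jv_jv_j^\dagger$ be a spectral decomposition of $X\succ0$, and let $(w_i)$ be an orthonormal eigenbasis of $S(X)$. Put $A_{ij}=w_i^\dagger S(v_jv_j^\dagger)w_i\ge0$.

Each row of $A$ has sum at most $1$, and any set $\beta$ of columns has total sum at least $|\beta|-m$. So for all $\alpha,\beta\subseteq[n]$,
$$\sum_{i\in\alpha,\,j\in\beta}A_{ij}\ \ge\ \max\{0,\ |\alpha|+|\beta|-n-m\}\ \ge\ (1-m)(|\alpha|+|\beta|-n).$$
Consider the bipartite network with capacity $1-m$ at each row and column, and capacity $A_{ij}$ on the edge $ij$. By the inequality, every cut has capacity at least $(1-m)n$. The max-flow min-cut theorem gives a doubly stochastic matrix $B$ with $A\ge(1-m)B$ entrywise. By the weighted AM-GM inequality,
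$$\det S(X)=\prod_i\sum_jA_{ij}x_j\ge(1-m)^n\prod_{i,j}x_j^{B_{ij}}=(1-m)^n\det X.\qquad∎$$

Sections 3 and 4 will use the exact minimizer for $T_\eta$.

**Lemma 2.3.** *Let $T$ be positive and $\eta>0$. Then $f_{T_\eta}$ has a minimizer $X$ with $\det X=1$. Put $Y=T_\eta(X)^{-1}$ and $S=T_{Y^{1/2},X^{1/2}}$. Then $S(I)\preceq I$, $S^*(I)\preceq I$, and*
$$\operatorname{cap}(T)^{1/n}\ge(1-\eta\operatorname{tr}X\operatorname{tr}Y)\operatorname{cap}(T_\eta)^{1/n}.$$

*Proof.* When $\det X=1$ we have $f_{T_\eta}(X)\ge(\eta\operatorname{tr}X)^n$, so the minimum is attained. At the minimizer, the gradient $T_\eta^*(Y)-X^{-1}$ of $\ln f_{T_\eta}$ vanishes. Therefore the operator
$$(T_\eta)_{Y^{1/2},X^{1/2}}(Z)=S(Z)+\eta\operatorname{tr}(XZ)Y$$
and its dual both fix $I$. This gives $S(I),S^*(I)\preceq I$. It also gives $\operatorname{tr}S(P)\ge\operatorname{rank}P-m$ for every projection $P$, where $m=\eta\operatorname{tr}X\operatorname{tr}Y$.

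By (1), $\operatorname{cap}(S)=\operatorname{cap}(T)/\operatorname{cap}(T_\eta)$. The last claim follows from Lemma 2.2 if $m\le1$, and is trivial otherwise. ∎

### 2.2 From Scalings to Shrunk Subspaces

We use the Lenstra–Lenstra–Lovász algorithm [LLL82] in the following form [Sch86, Theorem 6.4]. Given a positive definite rational quadratic form $q$ on $\mathbb Z^d$ with Gram matrix $G$, it finds in polynomial time a basis $z_1,\dots,z_d$ with $\prod_jq(z_j)\le2^{d(d-1)/2}\det G$.

**Lemma 2.4.** *Given $H\succ0$ over $\mathbb Q(\mathrm i)$, one can find in polynomial time vectors $u_1,\dots,u_n\in\mathbb Z[\mathrm i]^n$, linearly independent over $\mathbb C$, with $\prod_ju_j^\dagger Hu_j\le2^{n^2}\det H$.*

*Proof.* The form $q(u)=u^\dagger Hu$ on $\mathbb Z[\mathrm i]^n\cong\mathbb Z^{2n}$ has Gram determinant $(\det H)^2$. Compute a basis as above, ordered so that $q(z_1)\le\dots\le q(z_{2n})$.

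The complex span of $z_1,\dots,z_{2j-1}$ has dimension at least $j$. So we can choose $u_j$ among these vectors, outside the complex span of $u_1,\dots,u_{j-1}$. Then $q(u_j)^2\le q(z_{2j-1})q(z_{2j})$. Multiplying over $j$ gives the claim. ∎

**Theorem 2.5 (Rounding).** *Given an integral positive $T$, a rational $\eta\in(0,1]$ and $X\succ0$ over $\mathbb Q(\mathrm i)$, one can find in polynomial time a subspace $U$ with*
$$\eta^{\dim U-\dim T(U)}\le4^{n^2}f_{T_\eta}(X).$$

*Proof.* Apply Lemma 2.4 to $X^{-1}$ to get $u_1,\dots,u_n$, and to $T_\eta(X)$ to get $w_1,\dots,w_n$. Put $a_i=u_i^\dagger X^{-1}u_i$ and $b_j=w_j^\dagger T_\eta(X)w_j$. Then
$$\prod_ia_i\prod_jb_j\le4^{n^2}f_{T_\eta}(X).\tag{4}$$

The numbers $e_{ij}=w_j^\dagger T(u_iu_i^\dagger)w_j$ are non-negative integers. By Cauchy–Schwarz, $u_iu_i^\dagger\preceq a_iX$. Since $T_\eta$ is positive,
$$a_ib_j\ge w_j^\dagger T_\eta(u_iu_i^\dagger)w_j=e_{ij}+\eta\|u_i\|^2\|w_j\|^2\ge e_{ij}+\eta.\tag{5}$$

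Form the bipartite graph with an edge $ij$ whenever $e_{ij}\ge1$, and let $n-k$ be the size of a maximum matching. Extend the matching to a permutation and multiply (5) along it. With (4), this gives $\eta^k\le4^{n^2}f_{T_\eta}(X)$.

By Kőnig's theorem, we can find a set $\alpha$ of left vertices whose neighborhood $\beta$ has size $|\alpha|-k$. Let $U=\operatorname{span}\{u_i:i\in\alpha\}$. For $j\notin\beta$ we have $w_j^\dagger T\big(\sum_{i\in\alpha}u_iu_i^\dagger\big)w_j=0$, so $w_j\perp T(U)$ by (2). Hence $\dim T(U)\le|\beta|$, and $\dim U-\dim T(U)\ge k$. ∎

This already gives an effective lower bound on capacity.

**Corollary 2.6.** *Let $T$ be integral and positive. If $\delta(T)=0$ then $\operatorname{cap}(T)\ge4^{-n^2}$. Otherwise $\operatorname{cap}(T)=0$.*

*Proof.* In the first case Theorem 2.5 gives $f_{T_\eta}(X)\ge4^{-n^2}$ for all rational $X$ and $\eta$. Let $\eta\to0$ and use continuity in $X$. In the second case let $\eta\to0$ in Lemma 2.1. ∎

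### 2.3 Algorithm $G^+$ and its Convergence Rate

One round of Algorithm G replaces $X$ by $T^*(T(X)^{-1})^{-1}$. Its analysis follows [Gur04, GGOW]. We need the following form of AM-GM [GGOW, Lemma 5.1]: positive reals with $\sum_ix_i=n$ and $\sum_i(x_i-1)^2=a$ satisfy $\prod_ix_i\le e^{-\min(a,1)/6}$.

**Lemma 2.7.** *Let $T$ be positive with $T(I),T^*(I)\succ0$. For $X\succ0$ put $Y=T(X)^{-1}$ and $R=T^*(Y)$. If*
$$\operatorname{tr}\big[(XR-I)^2\big]\le\frac1{4n},\tag{6}$$
*then $f_T(X)\le2^n\operatorname{cap}(T)$. Otherwise $f_T(R^{-1})\le e^{-1/(24n)}f_T(X)$.*

*Proof.* The scaling $S=T_{Y^{1/2},X^{1/2}}$ has $S(I)=I$ and $S^*(I)=Q$, where $Q=X^{1/2}RX^{1/2}$. We have $\operatorname{tr}Q=n$, and the left side of (6) equals $\|Q-I\|_F^2$.

If (6) holds, then $\operatorname{tr}S(P)=\operatorname{tr}(QP)\ge\operatorname{rank}P-\frac12$ for every projection $P$. By (1) and Lemma 2.2, $\operatorname{cap}(T)/f_T(X)=\operatorname{cap}(S)\ge2^{-n}$.

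If (6) fails, then $\det Q\le e^{-1/(24n)}$. Since $\operatorname{tr}(YT(R^{-1}))=\operatorname{tr}(RR^{-1})=n$, AM-GM gives $\det T(R^{-1})\le\det T(X)$. Hence $f_T(R^{-1})\le f_T(X)\det Q$. ∎

For a Hermitian matrix $H$, let $[H]$ be a Hermitian matrix obtained by rounding each entry to a nearest Gaussian integer.

> **Algorithm $G^+$**
>
> **Input:** an integral positive operator $T$.
>
> 1. Set $\eta=\big(2\cdot4^{n^2}(6Kn)^n\big)^{-1}$, $\lambda=192n^3K$ and $X=I$.
> 2. Compute $Y=T_\eta(X)^{-1}$ and $R=T_\eta^*(Y)$. If (6) holds, go to step 4.
> 3. Replace $X$ by $[\lambda\operatorname{tr}(Y)R^{-1}]+nI$ and return to step 2.
> 4. Apply Theorem 2.5 to $T,\eta,X$. Output $U$ and $\dim U-\dim T(U)$.

*Proof of Theorem 1.1.* In step 3, write $X'=\lambda\operatorname{tr}(Y)R^{-1}$ and $X''=[X']+nI$. By (3), the eigenvalues of $X'$ lie in $[\lambda/(2K),\lambda/\eta]$. Rounding changes $X'$ by at most $n$ in spectral norm, so
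$$X'\preceq X''\preceq X'+2nI\preceq\Big(1+\frac1{48n^2}\Big)X'.$$
Thus every iterate is a positive definite Gaussian integer matrix of norm at most $\lambda/\eta+2n$. Each step therefore takes polynomial time in exact rational arithmetic.

The same inequalities give $f_{T_\eta}(X'')\le e^{1/(48n)}f_{T_\eta}(X')$. The function $f_{T_\eta}$ is invariant under multiplication by positive scalars. So by Lemma 2.7, step 3 multiplies it by at most $e^{-1/(48n)}$. By (3), it starts at no more than $(2Kn)^n$ and is always at least $(\eta n)^n$. Hence step 3 runs at most $48n^2\ln(2K/\eta)=O(n^4+n^3\log M)$ times.

Let $k$ be the number output. Theorem 2.5 and Lemmas 2.7 and 2.1 give
$$\eta^k\le4^{n^2}\cdot2^n\cdot(3Kn)^n\,\eta^{\delta(T)}=\tfrac12\,\eta^{\delta(T)-1}.$$
So $k>\delta(T)-1$. As $k$ is an integer and $k\le\delta(T)$, we have $k=\delta(T)$. ∎

*Proof of Corollary 1.3.* Write $F(x,y)=y^TT_0(xx^T)y$, where $T_0$ is a linear operator on symmetric matrices. The operator $T(Z)=T_0((Z+Z^T)/2)$, extended complex-linearly, is positive. By (2), $T(U)=T(U+\overline U)$. So every optimal $U$ equals $\overline U$ and is defined over $\mathbb R$. For real subspaces, $F$ vanishes on $U\times W$ exactly when $W\perp T(U)$. Apply Theorem 1.1 and take $W=T(U)^\perp$. ∎

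## 3 The Optimal Lower Bound on Capacity

In this section we prove Theorem 1.4. Let $\|S\|_{2\to2}$ denote the norm of an operator $S$ with respect to the Frobenius norm. The plan is to show that every determinant-one scaling $S$ of $T$ has $\|S\|_{2\to2}\ge1$, while suitable scalings have norm at most $\operatorname{cap}(T)^{1/n}+o(1)$. The first statement comes from restricting $T^{\otimes N}$ to invariant tensors and letting $N\to\infty$.

### 3.1 Positive Operators and the Null Cone

Regard $T$ as the tensor $t\in(\mathbb C^n)^{\otimes4}$ with $t_{abcd}=T(E_{cd})_{ab}$. The group $SL_n(\mathbb C)^4$ acts on the four factors independently. This action does not preserve positivity, but it cannot make $t$ small.

**Lemma 3.1.** *If $T$ is positive, every tensor in the orbit of $t$ has Euclidean norm at least $\operatorname{cap}(T)^{1/n}$.*

*Proof.* A tensor $t'$ in the orbit represents an operator $Z\mapsto A\,T(CZD^\dagger)B^\dagger$ with $A,B,C,D\in SL_n$.

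Take a singular value decomposition $AB^{-1}=U_1\Sigma^2U_2^\dagger$ and put $G=\Sigma U_2^\dagger B$. Then $A=U_1\Sigma G$ and $B=U_2\Sigma^{-1}G$. The same argument for $C^\dagger,D^\dagger$ gives $C=H\Theta U_3$ and $D=H\Theta^{-1}U_4$. Here the $U_j$ are unitary, $\Sigma=\operatorname{diag}(\sigma_a)$ and $\Theta=\operatorname{diag}(\theta_c)$ are positive, and $|\det G|=|\det H|=1$.

Let $s$ be the tensor of $S=T_{G,H}$. The unitaries do not affect the norm, so
$$\|t'\|^2=\sum_{a,b,c,d}|s_{abcd}|^2\Big(\frac{\sigma_a\theta_c}{\sigma_b\theta_d}\Big)^2.$$
Since $S$ is positive, $s_{badc}=\overline{s_{abcd}}$. Averaging the terms $abcd$ and $badc$, and using $x+1/x\ge2$, gives $\|t'\|\ge\|s\|$. Finally, Cauchy–Schwarz, AM-GM and (1) give
$$\|s\|\ge\frac1n\sum_{a,c}s_{aacc}=\frac{\operatorname{tr}S(I)}n\ge\det S(I)^{1/n}\ge\operatorname{cap}(T)^{1/n}.\qquad∎$$

### 3.2 Lattices of Invariants

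Fix $n$ and let $N=nk$. Put $\omega=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,e_{\pi(1)}\otimes\dots\otimes e_{\pi(n)}$. Let $\Lambda_N\subseteq(\mathbb Z^n)^{\otimes N}$ be the lattice generated by the images of $\omega^{\otimes k}$ under permutations of the $N$ factors. This is the Specht lattice of the rectangle with $n$ rows and $k$ columns.

We use three classical facts about $\Lambda_N$:

- Its complex span is the space of $SL_n$-invariant tensors.
- That space is an irreducible representation of $S_N$.
- Its rank is the number of standard tableaux of this shape, namely $r_N=N!\prod_{i=0}^{n-1}i!/(k+i)!$.

Let $\Delta_N$ be the Gram determinant of $\Lambda_N$. Iterating the branching formula of James and Murphy [JM79] gives
$$\Delta_N=\prod_\tau\ \prod_{s=1}^N\ \prod_{j<i}\frac{\mu_j-\mu_i+i-j}{\mu_j-\mu_i+i-j-1}.\tag{7}$$
Here $\tau$ ranges over standard tableaux, $i$ is the row of $\tau$ containing $s$, and $\mu$ is the shape occupied by $1,\dots,s-1$.

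The next proposition is the covolume estimate of Chen and Yuan [CY26], in the form we need. We include a proof.

**Proposition 3.2.** *For fixed $n$, the number $\gamma_N=\Delta_N^{1/r_N}$ satisfies $\ln\gamma_N=o(N)$.*

*Proof.* Clearly $\gamma_N\ge1$. For a word in $[n]^N$, let $\mu_j(s)$ count the letter $j$ among its first $s$ letters, and put
$$W=\sum_{s=0}^{N-1}\ \sum_{j<l}\frac2{1+|\mu_j(s)-\mu_l(s)|}\ \le\ n^2N.$$
Encode a standard tableau by the word listing the rows of $1,\dots,N$. In (7) we always have $\mu_j-\mu_i\ge1$, so each factor has logarithm at most $1/(\mu_j-\mu_i)\le2/(1+\mu_j-\mu_i)$. Hence $\ln\gamma_N$ is at most the average of $W$ over standard tableaux.

Now choose a word uniformly from $[n]^N$, and fix $\epsilon>0$. Each difference $\mu_j-\mu_l$ is a non-degenerate random walk, so the largest point probability of its $s$-step increment tends to $0$ as $s\to\infty$. Consequently there is a constant $B=B(n,\epsilon)$ such that any $B$ consecutive terms of the outer sum have expected total at most $\epsilon B$, whatever the state at the start of the block. Azuma's inequality, applied to successive blocks, gives $\Pr[W>3\epsilon N]\le e^{-cN}$ for large $N$, with $c=c(n,\epsilon)>0$.

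By Stirling's formula, standard tableaux form a fraction $r_N/n^N\ge N^{-O(1)}$ of all words. So the average of $W$ over them is at most $3\epsilon N+N^{O(1)}e^{-cN}$. ∎

We also need a fact of Stuhler and Grayson [Stu76, Gra84]. Among the nonzero sublattices of a Euclidean lattice, the minimum of $\text{covolume}^{1/\text{rank}}$ is attained, and one minimizer contains all the others. Its use for lattices with an irreducible symmetry group goes back to Bost.

**Lemma 3.3.** *Let $\Gamma$ be a full lattice in a $d$-dimensional Euclidean space $E$, with Gram determinant $\gamma^d$. Suppose the isometries of $\Gamma$ act irreducibly on $E$. Then every nonzero real bilinear form on $E$ with integer values on $\Gamma\times\Gamma$ has operator norm at least $1/\gamma$.*

*Proof.* The dual lattice $\Gamma^*$ has the same isometries, and has covolume $\gamma^{-d/2}$. Its largest minimizing sublattice is invariant under these isometries, so it has full rank. Hence every sublattice of $\Gamma^*$ of rank $\rho$ has covolume at least $\gamma^{-\rho/2}$.

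Let the form have rank $\rho\ge1$. By the Smith normal form, it equals $\sum_{j=1}^\rho x_j\otimes y_j$ for two linearly independent families $(x_j),(y_j)$ in $\Gamma^*$. The product of its $\rho$ nonzero singular values equals the product of the covolumes of these two families, which is at least $\gamma^{-\rho}$. ∎

### 3.3 Proof of the Lower Bound

**Proposition 3.4.** *Let $T$ be integral and positive, with $\operatorname{cap}(T)>0$. Then $\|T_{B,C}\|_{2\to2}\ge1$ for all $B,C\in SL_n(\mathbb C)$.*

*Proof.* By Lemma 3.1, the orbit closure of $t$ does not contain $0$. By the theorem of Hilbert and Mumford on the null cone (see [BGOWW18, Section 2]), some homogeneous invariant polynomial of positive degree $N$ is nonzero at $t$. Taking powers, we may assume that $N$ is an arbitrarily large multiple of $n$.

By polarization, the polynomial is the pairing of $t^{\otimes N}$ with an $SL_n^4$-invariant tensor. These invariant tensors are spanned by $\Lambda_N^{\otimes4}$. So $t^{\otimes N}$ has nonzero pairing with some element of $\Lambda_N^{\otimes4}$.

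Let $\Gamma=\Lambda_N\otimes\Lambda_N$, viewed as the lattice of $n^N\times n^N$ matrices generated by $vw^T$ with $v,w\in\Lambda_N$. Let $E$ be its real span. We have just shown that
$$\Phi(Z,Z')=\operatorname{tr}\big(Z^T\,T^{\otimes N}(Z')\big)$$
is not identically zero on $E\times E$. Its values on $\Gamma\times\Gamma$ are Gaussian integers.

The group $S_N\times S_N$ acts on $\Gamma$ by isometries, and acts irreducibly on $E$. Also $\Gamma$ has rank $r_N^2$ and Gram determinant $\Delta_N^{2r_N}$. Lemma 3.3, with $\gamma=\gamma_N^2$, shows that the real or the imaginary part of $\Phi$ has norm at least $\gamma_N^{-2}$.

Vectors of $\Lambda_N$ are $SL_n$-invariant, so $\Phi$ is unchanged when $T$ is replaced by $T_{B,C}$. Therefore
$$\|T_{B,C}\|_{2\to2}^N=\big\|T_{B,C}^{\otimes N}\big\|_{2\to2}\ge\gamma_N^{-2}.$$
Take $N$-th roots and apply Proposition 3.2. ∎

The opposite estimate is the standard Schur test.

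**Lemma 3.5.** *Every positive $S$ satisfies $\|S\|_{2\to2}^2\le\|S(I)\|\,\|S^*(I)\|$.*

*Proof.* The operator $S$ preserves Hermitian matrices, and $\|X+\mathrm iY\|_F^2=\|X\|_F^2+\|Y\|_F^2$ for Hermitian $X,Y$. So it suffices to bound $\operatorname{tr}(YS(X))$ for Hermitian $X,Y$.

Take spectral decompositions $X=\sum_jx_jv_jv_j^\dagger$ and $Y=\sum_iy_iw_iw_i^\dagger$, and put $A_{ij}=w_i^\dagger S(v_jv_j^\dagger)w_i\ge0$. The row sums of $A$ are at most $\|S(I)\|$, and its column sums are at most $\|S^*(I)\|$. Hence
$$\operatorname{tr}(YS(X))^2=\Big(\sum_{i,j}A_{ij}y_ix_j\Big)^2\le\sum_{i,j}A_{ij}y_i^2\cdot\sum_{i,j}A_{ij}x_j^2\le\|S(I)\|\,\|S^*(I)\|\,\|Y\|_F^2\|X\|_F^2.\qquad∎$$

*Proof of Theorem 1.4.* By Corollary 2.6, $\operatorname{cap}(T)>0$. Fix $\eta>0$, take $X,Y,S$ from Lemma 2.3, and put $c=\operatorname{cap}(T_\eta)^{1/n}$. Since $\det X=\det(cY)=1$, the operator $cS$ is a scaling of $T$ by matrices of determinant one. Proposition 3.4 and Lemma 3.5 give
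$$1\le\|cS\|_{2\to2}\le c.$$
Thus $f_{T_\eta}(Z)\ge1$ for all $Z\succ0$ and all $\eta>0$. Letting $\eta\to0$ gives $f_T(Z)\ge1$. ∎

It follows that Algorithm G decides the problem without any perturbation.

**Corollary 3.6.** *Let $T$ be integral and positive, with $T(I),T^*(I)\succ0$. Starting from $X=I$, the iteration $X\mapsto T^*(T(X)^{-1})^{-1}$ meets condition (6) within $24n^2\ln(Mn^3)$ rounds if and only if $T$ is not rank-decreasing.*

*Proof.* Suppose $T$ is not rank-decreasing. Then $f_T\ge1$ and $f_T(I)\le(Mn^3)^n$, so Lemma 2.7 bounds the number of rounds in which (6) fails. Conversely, (6) implies $\operatorname{cap}(T)>0$, and Corollary 2.6 applies. ∎

The hypothesis loses nothing, since $T$ is rank-decreasing whenever $T(I)$ or $T^*(I)$ is singular.

## 4 Continuity and Computation of Capacity

### 4.1 Continuity of Capacity

*Proof of Theorem 1.5(a).* Put $c(\eta)=\operatorname{cap}(T_\eta)^{1/n}$ and $c(0)=\operatorname{cap}(T)^{1/n}$. Fix $\eta>0$, take $X,Y$ from Lemma 2.3, and let $m=\eta\operatorname{tr}X\operatorname{tr}Y$. For $0<\theta<1$, AM-GM gives
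$$c(\theta\eta)\le c(\eta)\det\big(YT_{\theta\eta}(X)\big)^{1/n}\le c(\eta)\frac{\operatorname{tr}(YT_{\theta\eta}(X))}n=c(\eta)\Big(1-\frac{(1-\theta)m}n\Big).$$
Lemma 2.3 says that $m\,c(\eta)\ge c(\eta)-c(0)$. Therefore
$$c(\theta\eta)-c(0)\le\Big(1-\frac{1-\theta}n\Big)\big(c(\eta)-c(0)\big).$$

Now let $0<\eta<K$. Apply this inequality $p$ times, starting from $K$, with $\theta=(\eta/K)^{1/p}$, and let $p\to\infty$. Since $c(K)\le2nK$, we obtain
$$c(\eta)-c(0)\le2nK(\eta/K)^{1/n}.\tag{8}$$
This also holds for $\eta=K$.

Finally, assume $T\ne T'$ and take $\eta=|T-T'|$, which is at most $K$ by positivity. Then $T'(X)\preceq T_\eta(X)$ for all $X\succeq0$, so $\operatorname{cap}(T')^{1/n}\le c(\eta)$. Combine this with (8), and then exchange $T$ and $T'$. ∎

### 4.2 Computing the Capacity of a Positive Operator

By (8), we may replace $T$ by a perturbation whose near-minimizers have bounded condition number. We then apply the box-constrained Newton method of [AGLOW18].

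*Proof of Theorem 1.5(b).* Assume that $\epsilon\le1$ is rational. By Theorem 1.1 we can detect whether $\operatorname{cap}(T)=0$, so by Theorem 1.4 we may assume $\operatorname{cap}(T)\ge1$. For $\eta=K(\epsilon/(8n^2K))^n$, inequality (8) gives
$$\operatorname{cap}(T)\le\operatorname{cap}(T_\eta)\le e^{\epsilon/4}\operatorname{cap}(T).$$
It therefore suffices to minimize $F=\ln f_{T_\eta}$ within additive error $\epsilon/4$. Let $X_*$ be a minimizer. By (3), $F(I)-F(X_*)\le n\ln(2K/\eta)$.

*Conditioning.* The condition number of $X\succ0$ is at most $(\operatorname{tr}X)^n/\det X$. By (3), this is at most $\kappa=3(2Kn/\eta)^n$ whenever $F(X)\le F(I)+1$. Fix such an $X$, and for Hermitian $H$ put
$$\phi(H)=F(X^{1/2}e^HX^{1/2})-F(X).$$

*A quadratic model.* Let $H$ have eigenvalues $h_j$, and put $g(s)=\phi(sH)$. Up to an affine function of $s$,
$$g(s)=\ln\det\Big(\sum_je^{sh_j}B_j\Big)$$
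for some $B_j\succeq0$. By Cauchy–Binet, the determinant is a non-negative combination of exponentials $e^{sa}$ with $|a|\le n\|H\|$. So $g''(s)$ and $g'''(s)$ are the variance and the third central moment of a distribution on these exponents. Hence $g''\ge0$ and $|g'''|\le2n\|H\|g''$.

Let $\ell(H)=g'(0)$ and $q(H)=g''(0)/2$. These are a linear form and a positive semidefinite quadratic form in $H$. On the ball $\mathcal B=\{H:\|H\|_F\le1/(2n)\}$, the value $g''(s)$ is within a factor $e$ of $g''(0)$ for $s\in[0,1]$. Thus
$$\ell+q/3\ \le\ \phi\ \le\ \ell+3q\qquad\text{on }\mathcal B.\tag{9}$$

*One step.* Minimize $\ell+3q$ over $\mathcal B$, obtaining $H_0$, and move to $X^{1/2}e^{H_0}X^{1/2}$. To bound the progress, rescale $X_*$ so that $\|X_*\|=\|X\|$. Then $H_*=\ln(X^{-1/2}X_*X^{-1/2})$ has norm at most $\ln\kappa$. So $H=H_*/D$ lies in $\mathcal B$, where $D=2n^2\ln\kappa$. By (9) and convexity of $\phi$ along lines through $0$,
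$$\phi(H_0)\le(\ell+3q)(H/9)=\frac{(\ell+q/3)(H)}9\le\frac{\phi(H)}9\le-\frac{F(X)-F(X_*)}{9D}.$$

*Finite precision.* Normalize each iterate to have trace $1$. Its eigenvalues then lie in $[1/(n\kappa),1]$, and those of $T_\eta(X)$ lie in $[\eta,2K]$. So the square root, the coefficients of $\ell$ and $q$, and the exponential can be computed to $p$ bits in time $\operatorname{poly}(n,\log\kappa,p)$. Within the same bound, the ellipsoid method minimizes $\ell+3q$ over $\mathcal B$ to additive error $2^{-p}$.

A small error $\xi$ in spectral norm changes an iterate by a factor $1\pm O(n\kappa\xi)$ in the semidefinite order, and so changes $F$ by $O(n^2\kappa\xi)$. Polynomially many bits therefore keep the loss in $F$ below $\epsilon/(72D)$ per step.

Starting from $X_0=I/n$, induction gives
$$F(X_j)-F(X_*)\le\Big(1-\frac1{9D}\Big)^j\big(F(I)-F(X_*)\big)+\frac\epsilon8.$$
In particular $F(X_j)\le F(I)+1$ throughout, as the analysis required. After $\operatorname{poly}(n,b,\log(1/\epsilon))$ steps the right side is at most $\epsilon/4$, and we output $f_{T_\eta}(X_j)$. ∎

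## 5 Conclusion and Open Problems

Complete positivity is not needed for testing the rank-decreasing property, finding an optimal shrunk subspace or approximating capacity in polynomial time. Nor is it needed for the optimal lower bound on capacity. Two features of the completely positive case remain that we could not extend.

- Is computing $\delta(T)$ in NC for all positive operators, as it is for completely positive ones [CGGRT26]? Both the scaling iteration and lattice reduction are sequential.
- Can $\delta(T)$ be computed with a number of arithmetic operations polynomial in $n$ alone, as in [IQS18]? Our rounding argument depends on integrality.
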